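# Exact locking of the relative phase between condensate and non-condensate in an interacting Bose gas with constant particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work by Schelle suggests that a condensed Bose gas with constant particle number keeps its global U(1) symmetry, while the relative phase between condensate and non-condensate prefers the value π. We prove a sharp form of this statement for the exact canonical Gibbs state of a repulsive gas in the thermodynamic limit. The gas may be homogeneous or harmonically trapped, at any coupling and any temperature at which it is condensed. We construct an explicit spatial average ψ⊥ of the non-condensate field that equals minus the condensate amplitude, to any fixed accuracy, with failure probability exponentially small in the particle number. The relative phase distribution converges to a point mass at π. Every nontrivial relative rotation costs extensive energy if and only if there is a condensate. For hard spheres a closed formula attains the optimal accuracy N^(−1/2). For the ideal gas the relative phase is exactly uniform.

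## 1. Introduction

If the mean is subtracted from a list of measured heights, it seems to be lost. It can be recovered if the objects were piled on a floor, because the floor reappears as an edge in the data, at minus the mean. The non-condensate part of a Bose field is such a list: it is what remains when the condensate has been subtracted. One may ask whether it still contains the condensate amplitude, and in particular its phase.

Schelle [1] proposed that at constant particle number the averaged condensate and non-condensate fields obey $\psi_0=-\psi_\perp$, so that condensation breaks only the symmetry of their relative phase. The evidence was a Monte Carlo model built on the complex roots of the ideal-gas number equation. It gave a phase distribution peaked on a broad background, and it was developed further in [2]. These statements were not derived from a many-body state. Nor can they be read as statements about linear expectation values, since at fixed particle number those of both fields vanish.

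The rigorous theory has addressed neighbouring questions. Lieb, Seiringer and Yngvason [3] and Sütő [4] showed that condensation implies gauge symmetry breaking under an infinitesimal source that violates number conservation. Koma and Tasaki [5] built symmetry-breaking states by superposing different particle numbers. At fixed total number, Tasaki [6] showed that two lattice gases with long-range order retain a relative phase when a tunnelling term between them is switched off.

For a single gas, the correlation between condensate and non-condensate is usually described by Bogoliubov theory, which has number-conserving versions [7]. Deuchert, Nam and Napiórkowski [8] justified this description in trace norm for the grand canonical mean-field gas at temperatures of the order of the critical one. The non-condensate factor of their approximating state is unchanged when the condensate amplitude changes sign, so it can fix the relative phase at best modulo π. Recent preprints [9,10] establish condensation itself for dilute gases in the thermodynamic limit.

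To our knowledge the question raised by [1] has remained open. Does the exact equilibrium state of one gas, with fixed particle number and no external source, have a definite relative phase between condensate and non-condensate?

## 2. Theory

This article shows that it does, and that repulsion plays the role of the floor. Repulsion makes large local occupation numbers much rarer than in a Poisson distribution. A quantum mode cannot have this property both before and after a displacement of its amplitude. Hence only one condensate amplitude is compatible with a given non-condensate field.

We set $\hbar=2m=k_B=1$, fix $d\ge1$ and $\rho>0$, and put $L=(N/\rho)^{1/d}$. The particles move either on the torus of side $L$, with $U=0$, or in $\mathbb R^d$, with $U(x)=L^{-2}\sum_i\omega_i^2x_i^2$ and $\omega_i>0$. On symmetric wave functions,

$$H=\sum_j\big(-\Delta_j+U(x_j)\big)+\sum_{i<j}v(x_i-x_j).\tag{1}$$

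The potential $v$ is independent of $N$, even, nonnegative and integrable, with $v(x)\ge v_0>0$ for $|x|\le r_0$. On the torus it is periodized.

Let $\Gamma$ be the $N$-particle Gibbs state at $\beta\in[\beta_0,\infty]$, where $\beta_0>0$ is arbitrary, and write $\langle\cdot\rangle$ for its expectations. For a normalized orbital $u$, put $N_0=a^*(u)a(u)$. Condensation in the sense of Penrose and Onsager [11] means

$$\langle N_0\rangle\ge\kappa N\tag{2}$$

for a fixed $\kappa>0$. Constants $c,C$ may depend on the fixed parameters, but not on $N$, $\beta$ or the integer $n$ introduced below. Throughout, $N$ is sufficiently large.

Partition space into equal cubes $B$ with side between $\ell/2$ and $\ell$, where $\ell\le\min\{1,r_0/(3\sqrt d)\}$. Let $N_B$ be the particle number in $B$, and define

$$g_B=|B|^{-1/2}1_B,\qquad b_B=a(g_B),\qquad u_B=\sqrt N\,\langle g_B,u\rangle .$$

For a small $\nu\in(0,1)$, the cubes that carry the condensate form the finite set

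$$\mathcal J=\{B:\ \nu\le|u_B|\le1/\nu\},\qquad J=|\mathcal J|.$$

Realizations of the field are drawn from the Husimi distribution [12], which is the outcome distribution of a heterodyne measurement. Given a state $\sigma$, reduce it to the modes in $E=\mathrm{span}\{u,g_B:B\in\mathcal J\}$. The random field $\Phi\in E$ has density $\pi^{-\dim E}\langle\Phi|\sigma_E|\Phi\rangle$, where $|\Phi\rangle$ is the coherent state. We write $\mathbf P_\sigma$ and $\mathbf E_\sigma$ for this law and its expectation. Decompose

$$\Phi=\sqrt N\,\psi_0\,u+\Phi_\perp,\qquad \Phi_\perp\perp u .$$

The local amplitudes $\Phi_B=\langle g_B,\Phi\rangle$ and $\chi_B=\langle g_B,\Phi_\perp\rangle$ then satisfy

$$\Phi_B=u_B\psi_0+\chi_B.\tag{3}$$

The linear average of $\Phi_\perp$ against $u$ is identically zero, so we use a nonlinear average. With the Laguerre polynomial $L_n$, let

$$h(z)=(-1)^ne^{-|z|^2}L_n(2|z|^2),\qquad
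\psi_\perp=\operatorname*{arg\,min}_{|w|\le2}\ \sum_{B\in\mathcal J}h(\chi_B-u_Bw).\tag{4}$$

If there are several minimizers, $\psi_\perp$ is the centre of the smallest disc containing them.

Replacing $h$ by $|z|^2$ would give the ordinary weighted mean of the $\chi_B$. Thus $\psi_\perp$ locates the centre of the non-condensate field, as a mean or median does, and its sign is not a convention. It depends on $\Phi_\perp$ alone, and it is multiplied by $e^{i\theta}$ when $\Phi_\perp$ is.

At fixed $N$ the law of $\Phi$ is invariant under $\Phi\to e^{i\theta}\Phi$, so the absolute phases of $\psi_0$ and $\psi_\perp$ are uniform. The relative phase

$$\phi=\arg\psi_\perp-\arg\psi_0$$

is gauge invariant, and hence a number-conserving observable. In the rotated state $\Gamma_\theta=e^{i\theta N_0}\Gamma e^{-i\theta N_0}$, the pair $(\psi_0,\psi_\perp)$ has the law that $(e^{i\theta}\psi_0,\psi_\perp)$ has in $\Gamma$.

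## 3. Results

**Theorem 1 (phase locking).** *Assume (2). There are $\ell,\nu,c_0,n_0>0$ such that for all $n\ge n_0$, with $q=e^{-c_0n^{3/2}}$,*

$$\mathbf P_\Gamma\Big(|\psi_0+\psi_\perp|>e^{-c_0\sqrt n/11}\Big)\le q^{-1}e^{-qN}.\tag{5}$$

*The event $|\psi_0|^2\ge\kappa/2$ has probability at least $\kappa^2/8$. Conditionally on it, and with $n=\lfloor\sqrt{\log N}\rfloor$, the distribution of $\phi$ converges to the point mass at $\pi$.*

The conditioning is needed only because (2) allows a mixture of a condensed and a normal phase.

Call $u$ *regular* if it is real, $\langle u,(-\Delta+U)u\rangle\le C$ and $\|u\|_\infty^2\le C/N$. The constant orbital on the torus is an example. Let $\Delta E(\theta)=\operatorname{Tr}H(\Gamma_\theta-\Gamma)$. This is also the free energy cost of the rotation, because the entropy is unchanged.

**Theorem 2 (energy cost).** *For regular $u$,*

$$0\le\Delta E(\theta)\le C\sqrt{N\langle N_0\rangle}.\tag{6}$$

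*If (2) holds, then also*

$$\Delta E(\theta)\ge cN\sin^4(\theta/2).\tag{7}$$

*Thus, for each $\theta\notin2\pi\mathbb Z$, the cost is extensive if and only if $u$ is macroscopically occupied.*

**Theorem 3 (hard spheres).** *On the torus let $u$ be constant, let $\mathcal J$ contain all cubes, and let $\sigma$ be any $N$-particle state in which no two particles are closer than $r_0$. Put*

$$\tilde\psi_\perp=\sqrt{\frac JN}\;\frac{\sum_B\chi_B^3}{2\sum_B\chi_B^2}.$$

*Then for all $\delta,r>0$,*

$$\mathbf P_\sigma\big(|\psi_0|\ge\delta,\ |\psi_0+\tilde\psi_\perp|>rN^{-1/2}\big)\le C_\delta\,(r^{-2}+N^{-1}).\tag{8}$$

The following converse statements hold for every possible definition of the non-condensate average.

**Proposition 4.** *Let $\psi_\perp$ be any nonvanishing measurable function of $\Phi_\perp$.*

*(a) If $v=0$ and $u$ is an eigenfunction of $-\Delta+U$, then $\phi$ is exactly uniform in $\Gamma$.*

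*(b) In any state $\sigma$,*

$$\mathbf P_\sigma\big(|\psi_0+\psi_\perp|\le rN^{-1/2}\big)\le r^2,\qquad
\mathbf P_\sigma(|\phi-\pi|\le\vartheta)\le2\sqrt{\vartheta(\operatorname{Tr}\sigma N_0+1)/\pi}.$$

We give the proofs for $\beta<\infty$. The constants are uniform in $\beta$, so the ground state follows by letting $\beta\to\infty$ at fixed $N$. The central quantity is the number of overcrowded cubes,

$$Q=\sum_{B\in\mathcal J}1(N_B\ge n).$$

### Overcrowded cubes are rare

Local number bounds go back to the superstability estimates of Ruelle and their quantum versions [13]. We need a canonical bound that decays faster than $e^{-Cn\log n}$ for every $C$, and we prove it directly.

**Lemma 1.** *We have $\langle H\rangle\le CN$, with $C$ independent of $\ell$. For each fixed $\ell$ we have $\sup_B\langle N_B\rangle\le C$. Moreover, there are $c_0,n_0>0$ such that for $n\ge n_0$, $q=e^{-c_0n^{3/2}}$ and any finite family $\mathcal J$ of cubes,*

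$$\langle e^Q\rangle\le e^{qJ},\tag{9}$$

$$\operatorname{Tr}H(\sigma-\Gamma)\ge\operatorname{Tr}\sigma Q-qJ\tag{10}$$

*for every $N$-particle state $\sigma$ unitarily equivalent to $\Gamma$.*

*Proof.* For large $n$ choose a power of two $p\ge4$ such that $\tau=\beta/p\in[\tfrac12n^{-1/2},n^{-1/2}]$. For $0\le s\le1$ and $0\le M\le N$, define on the $M$-particle space

$$T=e^{sQ/2}e^{-\tau H}e^{sQ/2},\qquad Z_M(s)=\operatorname{Tr}T^p,\qquad\langle\cdot\rangle_M=Z_M^{-1}\operatorname{Tr}(\,\cdot\,T^p).$$

By the Feynman–Kac formula [14], $T$ has a nonnegative kernel. The quantity $Z_M$ is the usual sum over permutations and Brownian paths, with an additional factor $e^{sQ}$ at $p$ equally spaced times.

*Step 1: adding a particle.* We use the insertion of a single loop, an argument that also appears in [9]. Keep only the permutations that fix particle $M$, which gives a factor $1/M$. Its presence cannot decrease $Q$.

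Confine its loop to one of $V=\lfloor L\rfloor^d$ disjoint unit cubes on which $U\le C$. With $\Delta_D$ the Dirichlet Laplacian of a unit cube, these loops have total Wiener mass $V\operatorname{Tr}e^{\beta\Delta_D}\ge Ve^{-d\pi^2\beta}$. Under the normalized measure, the position at each time has density at most $2^d/V$, since the Dirichlet eigenfunctions are bounded by $2^{d/2}$. Jensen's inequality, with the other paths fixed, gives

$$\frac{Z_M}{Z_{M-1}}\ge\frac VM\exp\Big[-\beta\Big(C+\frac{2^dM\|v\|_1}V\Big)\Big]\ge e^{-C\beta}.\tag{11}$$

In particular $\operatorname{Tr}e^{-\beta_0H}\ge e^{-CN}$. Comparison with the ideal gas at fugacity $e^{-1}$ gives

$$\operatorname{Tr}e^{-\beta_0H/2}\le\exp\big(N+\operatorname{Tr}e^{-\beta_0(-\Delta+U)/2}\big)\le e^{CN}.$$

Convexity of $\log\operatorname{Tr}e^{-\beta H}$ now yields $\langle H\rangle\le CN$ at $\beta_0$, and hence at all larger $\beta$.

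*Step 2: removing a cluster.* Consider $n$ paths of duration $\tau$ starting in a cube $B$ with centre $x_B$. Call a path slow if each coordinate stays within $r_1=r_0/(3\sqrt d)$ of its initial value. Two slow paths remain within distance $r_0$ of each other.

Let $f(y)=e^{-|y-x_B|}$. On the torus, lift the paths to $\mathbb R^d$ and periodize $f$. The Wiener mass of all paths from $x\in B$ to $y$ is at most $C\tau^{-d/2}f(y)$. By the reflection principle, the mass of those that are not slow is at most

$$2d\,(4\pi\tau)^{-d/2}e^{-\max(r_1,|x-y|)^2/4\tau}\le C\tau^{-d/2}e^{-r_1^2/8\tau}f(y).$$

If at least $n/2$ paths are slow, their mutual interaction supplies a factor $e^{-\tau v_0n(n-2)/8}$. Otherwise the remaining paths supply a factor $e^{-nr_1^2/16\tau}$. Both factors are at most $e^{-cn^{3/2}}$.

Drop the trap for these $n$ particles and their interaction with the other particles, both of which are nonnegative. Removing the $n$ particles lowers $Q$ by at most $n$. All prefactors, including the $2^n$ choices of slow paths, amount to $e^{O(n\log n)}$. Hence, for large $n$ and $\mathbf x\in B^n$, the kernels on labelled configurations satisfy

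$$T(\mathbf x,X;\mathbf y,Y)\le\zeta\,\prod_{i=1}^nf(y_i)\;T(X;Y),\qquad\zeta=e^{-cn^{3/2}}.\tag{12}$$

*Step 3: closing the estimate.* Let $A=a(f)^n$, let $a_{\mathbf x}$ be the product of the annihilation fields at $x_1,\dots,x_n$, and write $(k)_n=k(k-1)\cdots(k-n+1)$. By (12), $a_{\mathbf x}T\Psi\le\zeta\,TA\Psi$ pointwise for symmetric $\Psi\ge0$. Apply this to the columns of the symmetrized kernel of $T^{p/2-1}$, square, and integrate. Since $|B|\le1$, for $M\ge n$ we get

$$Z_M\langle(N_B)_n\rangle_M=\int_{B^n}\|a_{\mathbf x}T^{p/2}\|_{\rm HS}^2\,d\mathbf x\le\zeta^2\sum_{i,j}|A_{ji}|^2\,t_j^2\,t_i^{p-2}.$$

Here $t_i$ and $t_j$ are the eigenvalues of $T$ for $M$ and $M-n$ particles, respectively. By (11) and the inequality $x^{2/p}y^{1-2/p}\le x+y$,

$$t_j^2t_i^{p-2}\le Z_M\,e^{2C\tau n}\big(t_j^p/Z_{M-n}+t_i^p/Z_M\big).$$

Therefore

$$\langle(N_B)_n\rangle_M\le\zeta^2C^n\big(\langle AA^*\rangle_{M-n}+\langle A^*A\rangle_M\big).\tag{13}$$

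Put $N(f)=\sum_jf(x_j)$. The Cauchy–Schwarz inequality gives $a^*(f)^ka(f)^k\le\|f\|_1^kN(f)^k$. Normal ordering then yields

$$A^*A\le AA^*=\sum_{k=0}^n\binom nk^2(n-k)!\,\|f\|_2^{2(n-k)}a^*(f)^ka(f)^k\le\big(n\|f\|_2^2+\|f\|_1N(f)\big)^n.$$

Let $m=\sup_{B,\,M\le N}\langle(N_B)_n\rangle_M$, which is finite because it is at most $N^n$. We have $N(f)\le\sum_{B'}(\sup_{B'}f)N_{B'}$, where the coefficients have a bounded sum. Also $k^n\le(2n)^n+2^n(k)_n$. By Minkowski's inequality, (13) implies

$$m\le\zeta^2C^n(n^n+m).$$

For large $n$ the last term can be absorbed on the left. Thus $m\le e^{-c_0n^{3/2}}=q$, uniformly in $s$ and $\mathcal J$. Taking $s=0$ and $n=n_0$ gives $\langle N_B\rangle\le n_0+1$.

*Step 4: consequences.* Since $1(k\ge n)\le(k)_n$, we have $\partial_s\log Z_N=p\langle Q\rangle_N\le pqJ$. Hence $Z_N(1)\le e^{pqJ}Z_N(0)$. Hölder's inequality for traces gives

$$\operatorname{Tr}e^Qe^{-\beta H}\le\|e^{-\tau H/2}e^Qe^{-\tau H/2}\|_p\,\|e^{-(\beta-\tau)H}\|_{p/(p-1)}=Z_N(1)^{1/p}Z_N(0)^{1-1/p},$$

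which proves (9).

The Golden–Thompson inequality, in its form for powers of two [15], gives $\operatorname{Tr}e^{p(Q-\tau H)}\le\operatorname{Tr}(e^Qe^{-\tau H})^p=Z_N(1)$. Apply the Gibbs variational principle for $H-Q/\tau$ to $\sigma$, which has the same entropy as $\Gamma$. The result is

$$\operatorname{Tr}H(\sigma-\Gamma)\ge\tau^{-1}(\operatorname{Tr}\sigma Q-qJ).$$

The left side is nonnegative by the variational principle for $H$, and $\tau\le1$. This proves (10). ∎

### The condensate extends over many cubes

**Lemma 2.** *Under (2), one can fix $\ell$ and $\nu$ so that $J\ge\nu N$.*

*Proof.* Let $\gamma_1$ be the one-particle density matrix, with trace $N$. Write $u=N^{-1/2}\sum_Bu_Bg_B+u'$, where the sum runs over all cubes. The Poincaré inequality on each cube gives

$$\langle u',\gamma_1u'\rangle\le\ell^2\pi^{-2}\operatorname{Tr}(-\Delta\gamma_1)\le C\ell^2N.$$

Fix $\ell$ so that this is at most $\kappa N/4$. Since $\langle g_B,\gamma_1g_B\rangle\le\langle N_B\rangle$, the triangle inequality and (2) give

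$$\frac1N\sum_B|u_B|\,\langle N_B\rangle^{1/2}\ge\frac{\sqrt\kappa}2.\tag{14}$$

We bound three parts of the left side by Cauchy–Schwarz, using Lemma 1, $\sum|u_B|^2\le N$ and $\sum\langle N_B\rangle=N$.

- Cubes on which $U>K$ throughout contain at most $CN/K$ particles on average. They contribute at most $\sqrt{C/K}$.
- At most $\nu^2N$ cubes have $|u_B|>1/\nu$. They contribute at most $C\nu$.
- At most $C_KN$ cubes meet $\{U\le K\}$. Those among them with $|u_B|<\nu$ contribute at most $\nu\sqrt{C_K}$.

Choose $K$ and then $\nu$ so that the total is below $\sqrt\kappa/4$. The cubes in $\mathcal J$ contribute at most $C\sqrt{J/N}$, so (14) forces $J\ge cN$. Finally decrease $\nu$ below $c$, which only enlarges $\mathcal J$. ∎

### A displacement produces overcrowding

The next estimate does not involve the Hamiltonian.

**Lemma 3.** *Let $0<\varepsilon\le1$ and*

$$0<\eta\le4^{-16/\nu^2}\Big(\frac{\nu^4\varepsilon^4}{256\,n^2}\Big)^n.\tag{15}$$

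*Then every $N$-particle state $\sigma$ satisfies*

$$\mathbf P_\sigma(|\psi_0+\psi_\perp|>\varepsilon)\le Cn\eta^{-2}e^{-\eta^2J/128}\operatorname{Tr}\sigma e^Q+2e^{-N}.\tag{16}$$

*Proof. Step 1: one mode.* Let $b$ be an annihilation operator and $D(\alpha)=e^{\alpha b^*-\bar\alpha b}$. The identity $h(z)=(-1)^n\langle n|D(\sqrt2z)|n\rangle$ [12] gives $|h|\le1$ and $|\nabla h|\le\sqrt{4n+2}$. From $\int_0^\infty y^kL_n(y)e^{-y}dy=(-1)^nk!\binom kn$ we obtain

$$\hat h:=\int h(z)|z\rangle\langle z|\frac{d^2z}\pi=\sum_k\binom kn2^{-k-1}|k\rangle\langle k|=\frac{b^{*n}\,2^{-b^*b}\,b^n}{2^{n+1}n!}.\tag{17}$$

Thus $0\le\hat h\le P$, where $P=1(b^*b\ge n)$. Replacing $h(z)$ by $h(z+\alpha)$ gives $\hat h_\alpha=D(\alpha)^*\hat hD(\alpha)$, which is the last expression in (17) with $b+\alpha$ in place of $b$.

The space $\ker P$ is invariant under $b$. On it, $b^n=0$ and $\|b\|\le\sqrt n$. Let $\varphi\in\ker P$ be a unit vector, let $\nu\varepsilon\le|\alpha|\le4/\nu$, and put $y=(b+\alpha)^n\varphi\in\ker P$. The binomial series terminates:

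$$\varphi=\sum_{j<n}\binom{n+j-1}j\alpha^{-n-j}(-b)^jy .$$

Hence $1\le4^nn^{n/2}(\nu\varepsilon)^{-2n}\|y\|$. By Jensen's inequality,

$$\langle y,2^{-(b+\alpha)^*(b+\alpha)}y\rangle\ge2^{-(\sqrt n+|\alpha|)^2}\|y\|^2\ge4^{-n-|\alpha|^2}\|y\|^2.$$

Together with (15) and (17), these bounds give

$$\langle\varphi,\hat h_\alpha\varphi\rangle\ge\eta.\tag{18}$$

Set $\lambda=\eta/16$. Using (18) on $\ker P$ and Cauchy–Schwarz on the off-diagonal blocks,

$$-\lambda\hat h_\alpha\le(-\lambda\eta+\lambda^2)(1-P)+P.$$

Since $e^x\le1+x+x^2$ for $|x|\le1$, it follows that

$$\int e^{-\lambda h(z+\alpha)}|z\rangle\langle z|\frac{d^2z}\pi\le(1-\lambda\eta+2\lambda^2)(1-P)+(2+\lambda^2)P\le e^{-\lambda\eta+2\lambda^2}e^P,\tag{19}$$

$$\int e^{\lambda h(z)}|z\rangle\langle z|\frac{d^2z}\pi\le1+\lambda^2+\lambda P\le e^{\lambda^2}e^P.\tag{20}$$

*Step 2: all modes.* Let $F(\xi)=\sum_{B\in\mathcal J}h(\Phi_B+u_B\xi)$. The $g_B$ are orthonormal, and inequalities between positive operators survive tensor products. Also $\sum_B1(b_B^*b_B\ge n)\le Q$, and the two sides commute. For $\varepsilon\le|\xi|\le4$, (19) and (20) therefore give

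$$\mathbf E_\sigma e^{-\lambda F(\xi)}\le e^{(-\lambda\eta+2\lambda^2)J}\operatorname{Tr}\sigma e^Q,\qquad\mathbf E_\sigma e^{\lambda F(0)}\le e^{\lambda^2J}\operatorname{Tr}\sigma e^Q.$$

No independence between cubes is required. By Markov's inequality, each of the events $F(\xi)\le3\eta J/4$ and $F(0)\ge\eta J/4$ has probability at most $e^{-\eta^2J/128}\operatorname{Tr}\sigma e^Q$.

The function $F/J$ has Lipschitz constant at most $C\sqrt n$. Take a union bound over a net in the annulus $\varepsilon\le|\xi|\le4$ with mesh $\eta/(4C\sqrt n)$ and $O(n\eta^{-2})$ points. Outside an event whose probability is bounded by the first term of (16), we then have $F(\xi)>\eta J/2>F(0)$ on the whole annulus.

*Step 3: the minimizer.* In the number state $k\le N$ of the mode $u$, the variable $N|\psi_0|^2$ has density $e^{-t}t^k/k!$. Thus $\mathbf E_\sigma e^{N|\psi_0|^2/2}\le2^{N+1}$ and $\mathbf P_\sigma(|\psi_0|>2)\le2e^{-N}$.

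By (3), the function minimized in (4) is $F(-w-\psi_0)$. If $|\psi_0|\le2$, then $w=-\psi_0$ is admissible, and every admissible $w$ has $|w+\psi_0|\le4$. By Step 2, all minimizers lie within $\varepsilon$ of $-\psi_0$. So does $\psi_\perp$, which belongs to their convex hull. ∎

### Proofs of the main statements

*Proof of Theorem 1.* Fix $\ell,\nu$ by Lemma 2, and take $c_0$ from Lemma 1. Let

$$\varepsilon=e^{-c_0\sqrt n/11},\qquad\eta=q^{5/11}.\tag{21}$$

The right side of (15) is $q^{4/11}e^{-O(n\log n)}$, so (15) holds for large $n$. By (9) and (16), the probability in (5) is at most

$$Cn\,q^{-10/11}\exp\big[-J\big(q^{10/11}/128-q\big)\big]+2e^{-N}.$$

Since $J\ge\nu N$, this is at most $q^{-1}e^{-qN}$ after increasing $n_0$.

Next, $\mathbf E_\Gamma|\psi_0|^2=(\langle N_0\rangle+1)/N\ge\kappa$ and $\mathbf E_\Gamma|\psi_0|^4\le(N+1)(N+2)/N^2\le2$. The Paley–Zygmund inequality gives $\mathbf P_\Gamma(|\psi_0|^2\ge\kappa/2)\ge\kappa^2/8$.

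For $n=\lfloor\sqrt{\log N}\rfloor$ we have $\varepsilon\to0$ and $q=N^{-o(1)}$. Hence $\psi_\perp/\psi_0\to-1$ in conditional probability. ∎

*Proof of Theorem 2.* The variational principle gives $\Delta E\ge0$. Let $P_u=|u\rangle\langle u|$ and $W=1+(e^{i\theta}-1)P_u$, and let $\gamma_2$ be the two-particle density matrix with trace $\binom N2$. Then

$$\operatorname{Tr}H\Gamma_\theta=\|(-\Delta+U)^{1/2}W\gamma_1^{1/2}\|_{\rm HS}^2+\|v^{1/2}(W\otimes W)\gamma_2^{1/2}\|_{\rm HS}^2.\tag{22}$$

We have $W\otimes W-1=(e^{i\theta}-1)(P_u\otimes W+1\otimes P_u)$. Regularity gives

$$\|(-\Delta+U)^{1/2}P_u\|\le C,\qquad\|v^{1/2}(P_u\otimes1)\|^2\le\|v\|_1\|u\|_\infty^2\le C/N.$$

Moreover, $\operatorname{Tr}P_u\gamma_1=\langle N_0\rangle$ and $\operatorname{Tr}(P_u\otimes1)\gamma_2\le N\langle N_0\rangle$. The triangle inequality yields

$$(\operatorname{Tr}H\Gamma_\theta)^{1/2}\le\langle H\rangle^{1/2}+C\langle N_0\rangle^{1/2},$$

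which proves (6).

For (7), first take $\theta=\pi$. Use (21), with $n$ fixed so large that $\varepsilon^2<\kappa/2$ and $q<10^{-4}\kappa^2\eta^2$. If $|\psi_0|^2\ge\kappa/2$ and $|\psi_0+\psi_\perp|\le\varepsilon$, then $|-\psi_0+\psi_\perp|>\varepsilon$. Theorem 1 therefore gives

$$\mathbf P_{\Gamma_\pi}(|\psi_0+\psi_\perp|>\varepsilon)\ge\kappa^2/8-o(1).$$

Write this probability as $\operatorname{Tr}\Gamma_\pi R$ with $0\le R\le1$, and let $\Pi=1(Q\le\eta^2J/256)$. Then $R\le2\Pi R\Pi+2(1-\Pi)$. Lemma 3, applied to states in the range of $\Pi$, shows that $\|\Pi R\Pi\|\to0$ as $N\to\infty$. Consequently

$$\operatorname{Tr}\Gamma_\pi(1-\Pi)\ge\kappa^2/20,\qquad\operatorname{Tr}\Gamma_\pi Q\ge\kappa^2\eta^2J/5120.$$

Now (10) and the choice of $n$ give $\Delta E(\pi)\ge cN$.

By (22), $\Delta E$ is a trigonometric polynomial of degree at most two. It is even, because complex conjugation commutes with $H$ and $N_0$, and it vanishes at $0$. Thus $\Delta E=\alpha_1t+\alpha_2t^2$ with $t=\sin^2(\theta/2)$. Nonnegativity near $t=0$ forces $\alpha_1\ge0$, so

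$$\Delta E(\theta)\ge(\alpha_1+\alpha_2)t^2=\Delta E(\pi)\sin^4(\theta/2).\qquad∎$$

*Proof of Theorem 3.* Let $e_j=J^{-1}\sum_B\Phi_B^j$ and $\alpha=e_1=\sqrt{N/J}\,\psi_0$. Then $\chi_B=\Phi_B-\alpha$, and

$$J^{-1}\sum_B\chi_B^2=e_2-\alpha^2,\qquad J^{-1}\sum_B\chi_B^3=e_3-3\alpha e_2+2\alpha^3.$$

It follows that

$$\sqrt{N/J}\,(\psi_0+\tilde\psi_\perp)=\frac{e_3-\alpha e_2}{2(e_2-\alpha^2)}.\tag{23}$$

Each cube holds at most one particle, so $b_B^2\sigma=0$. Husimi moments are antinormally ordered:

$$\mathbf E_\sigma\,\Phi_B^j\,\overline{\Phi}_{B'}^{\,j}=\operatorname{Tr}\sigma\,b_B^j\,b_{B'}^{*j}.$$

For $j\ge2$ this vanishes if $B\ne B'$, and it is at most $(j+1)!$ if $B=B'$. Hence $\mathbf E_\sigma|e_j|^2\le(j+1)!/J$.

The ratio $N/J$ is bounded above and below. On $|\psi_0|\ge\delta$ we therefore have $|e_2|\le|\alpha|^2/2$, except with probability $C_\delta/N$. In that case (23) is at most $C_\delta(|e_2|+|e_3|)$ in modulus, and Chebyshev's inequality gives (8). ∎

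*Proof of Proposition 4.* In case (a), $\Gamma$ commutes with $N_0$. The law of $\phi$ is then invariant under all shifts.

For (b), condition on $\Phi_\perp$. The density of $z=\sqrt N\psi_0$ is then the Husimi function of a one-mode state, so it is at most $1/\pi$. This gives the first bound. Splitting according to whether $|z|$ exceeds $r$, and using the area of a circular sector, we get

$$\mathbf P_\sigma(|\phi-\pi|\le\vartheta)\le\frac{\operatorname{Tr}\sigma N_0+1}{r^2}+\frac{\vartheta r^2}{\pi}.$$

Optimizing over $r$ gives the second bound. ∎

## 4. Discussion

Theorem 1 gives the relation $\psi_0=-\psi_\perp$ of [1] a precise meaning and shows that it holds realization by realization. Both absolute phases are uniform, while their difference is asymptotically sharp, with no background. No source, tunnelling term or small parameter is used.

The condensation hypothesis is known in the following case. Let $d=3$, and let $v\ge0$ be bounded, radial, of finite range and not zero almost everywhere. The main theorem of the preprint [9] gives (2) for the constant orbital on the torus, at every sufficiently small fixed $\rho$, for large $L$ and all temperatures in $[0,\rho^2]$. If $v$ is also bounded below by a positive constant near the origin, Theorem 1 and (7) hold there with no further assumption. For dilute hard spheres, condensation at a positive temperature is established in [10]. Our proofs use neither preprint.

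Proposition 4 shows which ingredients are needed. In the Gibbs state of the ideal gas the relative phase is uniform at every temperature, so the ideal-gas number equation used in [1,2] cannot by itself account for the locking. If $\langle N_0\rangle$ stays bounded, as expected in the normal phase, no choice of $\psi_\perp$ gives a sharp phase. The accuracy $N^{-1/2}$ of Theorem 3 cannot be improved by any function of $\Phi_\perp$.

The case $\theta=\pi$ lies outside Bogoliubov theory, whose Hamiltonian changes $N_0$ only by even amounts. On the torus with constant $u$, the only part of (1) that is odd under this rotation is

$$H_3=L^{-d}\sum_{k,\,k',\,k+k'\ne0}\hat v(k')\big(a_0^*a_{k+k'}^*a_ka_{k'}+\text{h.c.}\big).$$

Since $\Delta E(\pi)=-2\langle H_3\rangle$, condensation implies

$$\langle H_3\rangle\le-cN.$$

The triplet average, familiar from extended mean-field theories [16], is thus negative and extensive at every coupling. It vanishes in every state that is invariant under the relative rotation by π, including the approximating state of [8] for the mean-field regime.

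When $v\ne0$, $N_0$ is not conserved, so the relative rotation is not an exact symmetry of $H$. By Theorem 2, it leaves the free energy per particle unchanged in the limit exactly when there is no condensate. This is the sense in which condensation breaks the relative symmetry.

Three points remain open. For integrable potentials the width obtained from (5) tends to zero slowly, and we have not proved the rate $N^{-1/2}$. We have not shown that the cost in (7) is quadratic at small angles. Our results also do not decide whether the phase is sharp when $1\ll\langle N_0\rangle\ll N$.

## 5. Conclusion

It may seem that removing the condensate mode from a field must remove all information about its phase. In the ideal gas it does. In a repulsive gas the full field obeys a local constraint: a cube holds $n$ or more particles with probability at most $e^{-cn^{3/2}}$. A fixed displacement of a mode with fewer than $n$ particles violates this constraint with probability at least $e^{-Cn\log n}$, which is much larger.

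The non-condensate therefore determines the amplitude that was subtracted from it. At constant particle number the global gauge symmetry remains exact, and the relative phase between condensate and non-condensate locks at π.
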